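\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the optimal rate\\
in functional linear quantile regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Kato (2012) that
quantile regression on the estimated principal components of a
discretely observed covariate recovers the slope function at the minimax
rate, uniformly in the quantile index. The proof uses convexity,
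Hoeffding's inequality and Weyl's inequality. It requires no empirical
process theory and no consistency of individual eigenfunctions. The
result holds under weaker assumptions than the original: we drop the
conditions on eigenvalue spacings and on the kurtosis of the principal
scores, and we allow a coarser observation grid. The rate for the
conditional quantile function follows in a few more lines.
\end{abstract}

\section{Introduction}

Quantile regression \citep{KB78} describes how covariates affect each
part of the distribution of a response. Its linear version for
function-valued covariates goes back to \citet{CCS05}. For that model,
\citet{K12} analyzed the estimator obtained by interpolating the observed
curves, carrying out a principal component analysis (PCA), and running a
quantile regression on the first $m$ estimated scores. His main theorem
states that the squared $L_2$ error of the estimated slope is of order
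$n^{-(2\beta-1)/(\alpha+2\beta)}$, uniformly in the quantile index. Here
$\alpha$ and $\beta$ are the decay exponents of the eigenvalues and of the
slope coefficients.

The original proof, which is the only one known to us, compares each
estimated score with its population counterpart and studies the
discontinuous first-order condition of the estimator. It uses
perturbation bounds for eigenfunctions, covering numbers of VC classes
and conditional maximal inequalities, and it relies on two supplementary
appendices. We replace these tools by three observations.
\begin{enumerate}
\item[(i)] The estimated scores are exactly orthogonal in the sample.
Given the covariates, we therefore face a quantile regression on a fixed
subspace of $\R^n$, and population scores are not needed.
\item[(ii)] The check function is convex in the residual and affine in the
quantile index. It is enough to control the criterion on finitely many
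points, and its random part does not involve the quantile index.
\item[(iii)] The empirical principal subspace only has to approximate the
slope. For this it suffices that it nearly contains the first $cm$
population eigenfunctions, for a small $c>0$. Their eigenvalues are
separated from the discarded ones by the decay assumption alone.
\end{enumerate}

Each step has antecedents. The spectral assumptions and the rate come
from the work of \citet{HH07} on mean regression, and conditioning on the
covariates is already used by \citet{K12}. For quantile regression with a
growing number of observed regressors, see \citet{HS00} and
\citet{BCCF19}. Our passage from a finite set to a sphere is a
quantitative form of the convexity lemma of \citet{P91}; see also
\citet{HP93}. The point here is that a net of fixed relative mesh
suffices in every dimension. The integral form of the criterion is that
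of \citet{Kn98}.

The inequality behind (iii) is the simplest case of the argument of
\citet{DK70}. For least squares under source conditions, rates without
eigenvalue spacings are known \citep{BM18,W18}, and \citet{W18} also
splits the spectrum at an index below the cutoff. \citet{DPZ12} treat
exponential families under a spacing condition, which they regard as an
artifact of the proof. \citet{YY26} obtain optimal rates for PCA-based
mean regression with noisy discrete observations, a sampling scheme that
we do not consider. None of the results of these papers is used below.

Section~\ref{sec:method} recalls the model and the estimator,
Section~\ref{sec:rates} states the results, and Section~\ref{sec:proof}
proves the main theorem. The Appendix treats the conditional quantile
function.

\paragraph{Notation.}
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and
norm of $L_2[0,1]$, and $f\otimes f$ for the operator
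$g\mapsto\ip{f}{g}f$. The operator and Hilbert--Schmidt norms are
$\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_{\mathrm{HS}}$. On $\R^n$,
$|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm.
Sample averages are written $\En[z_i]$ or $\bar z$, and $a_n\asymp b_n$
means that $a_n/b_n$ stays between two positive constants.

\section{Methodology}\label{sec:method}

\subsection{Functional linear quantile regression modeling}

Let $Y$ be a real random variable and $X$ a random c\`adl\`ag function on
$[0,1]$ with mean $\mu$. Fix a set $\U\subset(0,1)$ of quantile indices.
The model specifies the conditional quantiles of $Y$ given $X$ as
\begin{equation}\label{model}
Q_{Y|X}(u\mid X)=a(u)+\ip{b_u}{X-\mu},\qquad u\in\U,
\end{equation}
where $a(u)\in\R$ and $b_u=b(\cdot,u)\in L_2[0,1]$. Statements about the
conditional law of $Y$ are understood to hold outside a single null set.

Let $K=\E[(X-\mu)\otimes(X-\mu)]$ have eigenvalues
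$\kappa_1\ge\kappa_2\ge\cdots$ and a corresponding orthonormal basis of
eigenfunctions $\{\phi_j\}$. Put $b_j(u)=\ip{b_u}{\phi_j}$.

\subsection{Estimation strategy}

The $i$th curve is recorded at nonrandom points
$0=t_{i1}<\cdots<t_{i,L_i+1}=1$, which may depend on $n$. Set
$\hat X_i(t)=X_i(t_{il})$ for $t\in[t_{il},t_{i,l+1})$, and
\[
\hat\mu=\En[\hat X_i],\qquad \hat Z_i=\hat X_i-\hat\mu,\qquad
\hat K=\En[\hat Z_i\otimes\hat Z_i].
\]
Let $\hat\kappa_1\ge\hat\kappa_2\ge\cdots$ be the eigenvalues of $\hat K$,
with orthonormal eigenfunctions $\hat\phi_j$, and let $\hat H$ be the span
of $\hat\phi_1,\dots,\hat\phi_m$. With $\rho_u(y)=\{u-1(y\le0)\}y$, the
estimator is any solution
\begin{equation}\label{est}
(\hat a(u),\hat b_u)\in\mathop{\arg\min}_{a\in\R,\ g\in\hat H}
\En\bigl[\rho_u(Y_i-a-\ip{g}{\hat Z_i})\bigr].
\end{equation}
Expanding $g$ in $\hat\phi_1,\dots,\hat\phi_m$ gives the definition in
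\citet[(2.4)]{K12}. The conditional quantile is estimated by
$\hat Q_{Y|X}(u\mid x)=\hat a(u)+\ip{\hat b_u}{x-\hat\mu}$.

\section{Rates of convergence}\label{sec:rates}

Fix constants $C_1>1$, $\alpha>1$, $\beta>\alpha/2+1$ and
$\gamma\in(0,2]$. We number the assumptions as in \citet{K12}.
\begin{enumerate}
\item[(A1)] The pairs $(Y_i,X_i)$ are independent copies of $(Y,X)$.
\item[(A2)] $\int_0^1\E[X^4(t)]\,dt\le C_1$.
\item[(A3)] $C_1^{-1}j^{-\alpha}\le\kappa_j\le C_1j^{-\alpha}$ for $j\ge1$.
\item[(A4)] $|b_j(u)|\le C_1j^{-\beta}$ for $j\ge1$ and $u\in\U$.
\item[(A5)] Given $X$, the response has a continuously differentiable
density $f_{Y|X}(\cdot\mid X)$. This density and its derivative are at
most $C_1$ in absolute value.
\item[(A6)] $f_{Y|X}(Q_{Y|X}(u\mid X)\mid X)\ge C_1^{-1}$ for $u\in\U$.
\item[(A7)] The mesh $\Delta=\max_{i,l}(t_{i,l+1}-t_{il})$ tends to zero.
\item[(A8)] $\E[(X(t)-X(s))^2]\le C_1|t-s|^\gamma$ for $s,t\in[0,1]$.
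\end{enumerate}
Write $\mathcal F$ for the class of laws of $(Y,X)$ that satisfy
\eqref{model}, (A2)--(A6) and (A8). Probabilities of possibly
nonmeasurable events are outer probabilities.

\begin{theorem}\label{thm1}
Assume \textup{(A1)--(A8)}. If $m\asymp n^{1/(\alpha+2\beta)}$ and
$n\Delta^\gamma=O(m)$, then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}
\Prob_F\Bigl[\sup_{u\in\U}\|\hat b_u-b_u\|^2
>Mn^{-(2\beta-1)/(\alpha+2\beta)}\Bigr]=0.
\]
\end{theorem}

This contains Theorem 3.1 of \citet{K12}. That theorem has the same
conclusion, but it additionally requires
\[
\E[\ip{X-\mu}{\phi_j}^4]\le C_1\kappa_j^2,\qquad
\kappa_j-\kappa_{j+1}\ge C_1^{-1}j^{-\alpha-1},\qquad
\max\{n,\,m^{3\alpha+3}\log n\}\Delta^\gamma=O(1).
\]

The same argument yields Theorem 3.2 of \citet{K12} under our weaker
assumptions. With $P_X$ the law of $X$, let
$\mathcal E(u)=\int\{\hat Q_{Y|X}(u\mid x)-Q_{Y|X}(u\mid x)\}^2\,dP_X(x)$.

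\begin{theorem}\label{thm2}
Under the conditions of Theorem~\ref{thm1},
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}
\Prob_F\Bigl[\sup_{u\in\U}\mathcal E(u)
>Mn^{-(\alpha+2\beta-1)/(\alpha+2\beta)}\Bigr]=0.
\]
\end{theorem}

Matching lower bounds are given in Proposition 3.1 of \citet{K12}, under
a compatibility condition on $\alpha$ and $\gamma$. They apply a fortiori
to our larger class.

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

We quote two classical inequalities.
\begin{itemize}
\item \emph{Hoeffding's inequality} \citep{H63}. If $S$ is a sum of
independent variables with values in intervals of lengths $c_1,\dots,c_n$,
then $\Prob(|S-\E S|>x)\le2\exp(-2x^2/\sum_ic_i^2)$ for $x>0$.
\item \emph{Weyl's inequality.} The decreasingly ordered eigenvalues of
two compact positive semidefinite operators $K,\hat K$ satisfy
$|\hat\kappa_j-\kappa_j|\le\|\hat K-K\|_{\mathrm{op}}$ for all $j$.
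\end{itemize}

\subsection{Reduction of the problem}

In this subsection we condition on $X_1,\dots,X_n$. The $Y_i$ are then
independent. Let $F_i$ be the distribution function of $Y_i$ and
$q_i(u)=Q_{Y|X}(u\mid X_i)$, so that $F_i(q_i(u))=u$. By (A5), $F_i$ is
$C_1$-Lipschitz. By (A5), (A6) and Taylor's formula,
\begin{equation}\label{slope}
\frac1{2C_1}\le\frac{F_i(q_i(u)+t)-u}{t}\le C_1,
\qquad 0<|t|\le C_1^{-2},\ u\in\U.
\end{equation}
Put $q(u)=(q_i(u))_{i\le n}$ and $A=32C_1^2$, and define
$\Lambda_u(v)=\sum_{i}\rho_u(Y_i-v_i)$ for $v\in\R^n$.

\begin{lemma}\label{lem}
Let $n\ge4C_1^3$, and let $V\subset\R^n$ be a subspace of dimension
$p\ge1$ determined by $X_1,\dots,X_n$. Suppose that $r\ge\sqrt p$ and that
\begin{enumerate}
\item[\textup{(H1)}] for every $u\in\U$, the vector $q(u)$ is within
distance $r$ of $V$;
\item[\textup{(H2)}] $|h|_\infty\le C_1^{-2}$ for every $h\in V$ with
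$|h|=Ar$.
\end{enumerate}
Then, with conditional probability at least $1-2ne^{-r^2}$, for all
$u\in\U$ every minimizer $\hat v$ of $\Lambda_u$ over $V$ satisfies
$|\hat v-q(u)|\le3Ar$.
\end{lemma}

\begin{proof}
Write $R=Ar$.

\emph{Step 1: Finitely many centers and directions.}
From each nonempty cell $\U\cap[(k-1)/n,k/n)$, $1\le k\le n$, choose a
point $u_k$. Let $w_k$ be the projection of $q(u_k)$ onto $V$. If $u$ lies
in the same cell, then \eqref{slope} with $t=\pm2C_1/n$ gives
\[
F_i(q_i(u_k)-2C_1/n)<u<F_i(q_i(u_k)+2C_1/n).
\]
Hence $|q_i(u)-q_i(u_k)|\le2C_1/n$ for all $i$, and by (H1),
\begin{equation}\label{center}
|w_k-q(u)|\le r+2C_1/\sqrt n\le2r.
\end{equation}

Let $\N$ be a maximal $r$-separated subset of the sphere
$\{h\in V:|h|=R\}$. Every point of the sphere is within $r$ of $\N$.
Comparing the volumes of disjoint balls of radius $r/2$ shows that $\N$
has at most $(1+2A)^p\le(3A)^p$ points. For each unit vector $e\in V$,
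some $h\in\N$ has $e\cdot h\ge R-r\ge R/2$. By the separation theorem, the
convex hull of $\N$ therefore contains the ball $\{h\in V:|h|\le R/2\}$.

\emph{Step 2: The criterion on the net.}
For $u$ in the $k$th cell, define the convex function
$D_u(h)=\Lambda_u(w_k+h)-\Lambda_u(w_k)$. The right derivative of
$v\mapsto\rho_u(y-v)$ is $1(y\le v)-u$, so
\begin{equation}\label{split}
D_u(h)=W_k(h)+\sum_{i=1}^n\int_0^{h_i}\{F_i(w_{ki}+t)-u\}\,dt,
\end{equation}
where
\[
W_k(h)=\sum_{i=1}^n\int_0^{h_i}\{1(Y_i\le w_{ki}+t)-F_i(w_{ki}+t)\}\,dt.
\]
Note that $W_k$ is the same for all $u$ in the cell. Its $i$th term is
centered and ranges over an interval of length $|h_i|$. By Hoeffding's
inequality and a union bound, the event
\begin{equation}\label{event}
|W_k(h)|\le2C_1rR\qquad\text{for all $k$ and all $h\in\N$}
\end{equation}
fails with probability at most
$2n(3A)^pe^{-8C_1^2r^2}\le2ne^{-r^2}$. Here we used $p\le r^2$ and
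$\log(3A)\le7C_1^2$. Assume \eqref{event} from now on.

Let $h\in\N$. Replacing $w_{ki}$ by $q_i(u)$ changes the sum in
\eqref{split} by at most $C_1|w_k-q(u)|\,|h|\le2C_1rR$, by \eqref{center}.
After this replacement the sum lies between $R^2/(4C_1)$ and $C_1R^2/2$,
by \eqref{slope} and (H2). Since $4C_1rR=R^2/(8C_1)$, we obtain
\begin{equation}\label{net}
\frac{R^2}{8C_1}\le D_u(h)\le C_1R^2,\qquad h\in\N,\ u\in\U.
\end{equation}
By convexity and Step 1, the upper bound extends to all $h\in V$ with
$|h|\le R/2$.

\emph{Step 3: Convexity.}
Let $\hat v$ minimize $\Lambda_u$ over $V$, and suppose that
$\hat h=\hat v-w_k$ has $|\hat h|>2R$. As $D_u(\hat h)\le D_u(0)=0$, we
have $D_u\le0$ on the segment from $0$ to $\hat h$. Put
$h_0=R\hat h/|\hat h|$ and choose $h\in\N$ with $|h-h_0|\le r$. With
$\theta=2/A<1/2$, write
\[
h=(1-\theta)\,\frac{h_0}{1-\theta}+\theta\,\frac{h-h_0}{\theta}.
\]
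The point $h_0/(1-\theta)$ lies on the segment, and $(h-h_0)/\theta$ has
norm at most $R/2$. Thus $D_u(h)\le\theta C_1R^2=R^2/(16C_1)$, which
contradicts \eqref{net}. Hence $|\hat v-w_k|\le2R$, and \eqref{center}
gives $|\hat v-q(u)|\le2R+2r\le3R$.
\end{proof}

\subsection{Verification of the hypotheses of Lemma~\ref{lem}}

All constants, stochastic orders and thresholds for $n$ below are uniform
over $F\in\mathcal F$ and $u\in\U$, and $C$ denotes a constant that may
differ between occurrences. Since $n\asymp m^{\alpha+2\beta}$ and
$\beta>\alpha/2+1$,
\begin{equation}\label{growth}
m^{2\alpha+2}/n\to0,\qquad m^{1-2\beta}\asymp m^{\alpha+1}/n.
\end{equation}

\emph{Moment bounds.}
Put $Z_i=X_i-\mu$, $d_i=\hat X_i-X_i$ and
$e_i=\hat Z_i-Z_i=(d_i-\bar d)-\bar Z$. Assumption (A2) gives
$\E\|Z_i\|^4\le16C_1$, and (A8) gives $\E\|d_i\|^2\le C_1\Delta^\gamma$.
Therefore
\[
\E\sum_i\|e_i\|^2\le\sum_i\E\|d_i\|^2+n\E\|\bar Z\|^2
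\le C(n\Delta^\gamma+1)\le Cm.
\]
Let $\delta=\|\hat K-K\|_{\mathrm{op}}$. Because
$\E\|\En[Z_i\otimes Z_i]-K\|_{\mathrm{HS}}^2\le\E\|Z_1\|^4/n$, the
Cauchy--Schwarz inequality yields
\[
\delta\le\|\En[Z_i\otimes Z_i]-K\|_{\mathrm{HS}}
+\En\bigl[2\|Z_i\|\|e_i\|+\|e_i\|^2\bigr]=O_P(\sqrt{m/n}).
\]
Also, since $m=o(\sqrt n)$,
\[
\max_i\|\hat Z_i\|\le\Bigl(\sum_i\|Z_i\|^4\Bigr)^{1/4}
+\Bigl(\sum_i\|e_i\|^2\Bigr)^{1/2}=O_P(n^{1/4}).
\]
Given $\varepsilon>0$, we can thus choose $B$ so that, for large $n$, the
event
\[
\Omega=\Bigl\{\sum_i\|e_i\|^2\le Bm,\quad \delta\le B\sqrt{m/n},\quad
\max_i\|\hat Z_i\|\le Bn^{1/4}\Bigr\}
\]
has probability at least $1-\varepsilon$. This event depends only on the
covariates. We now work on $\Omega$, take $n$ large, and let constants
depend on $B$. By \eqref{growth}, $\delta\le m^{-\alpha}/(2C_1)$. Weyl's
inequality and (A3) then give
\begin{equation}\label{eig}
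\hat\kappa_m\ge m^{-\alpha}/(2C_1),\qquad
\hat\kappa_{m+1}\le2C_1m^{-\alpha}.
\end{equation}

\emph{Approximation of the slope.}
Let $\Pi$ be the orthogonal projection onto $\hat H$, and put
$\Pi^\perp=I-\Pi$. Applying $\Pi^\perp$ to
$\kappa_j\phi_j=\hat K\phi_j+(K-\hat K)\phi_j$, and using that $\Pi^\perp$
commutes with $\hat K$, we get
\[
\kappa_j\|\Pi^\perp\phi_j\|\le\hat\kappa_{m+1}\|\Pi^\perp\phi_j\|+\delta.
\]
Let $c=(4C_1^2)^{-1/\alpha}<1$. For $j\le cm$ we have
$\kappa_j\ge4C_1m^{-\alpha}\ge2\hat\kappa_{m+1}$, and hence
$\|\Pi^\perp\phi_j\|\le2\delta/\kappa_j\le2C_1\delta m^{\alpha/2}j^{\alpha/2}$.
By (A4), \eqref{growth} and the convergence of $\sum_jj^{\alpha/2-\beta}$,
\begin{equation}\label{bias}
\begin{split}
\|\Pi^\perp b_u\|
&\le\sum_{j\le cm}|b_j(u)|\,\|\Pi^\perp\phi_j\|
+\Bigl(\sum_{j>cm}b_j^2(u)\Bigr)^{1/2}\\
&\le C\delta m^{\alpha/2}+Cm^{1/2-\beta}\le C\sqrt{m^{\alpha+1}/n}.
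\end{split}
\end{equation}

\emph{The subspace.}
For $a\in\R$ and $g\in L_2[0,1]$, let
$T(a,g)=(a+\ip{g}{\hat Z_i})_{i\le n}$. The $\hat Z_i$ sum to zero, so
\begin{equation}\label{iso}
|T(a,g)|^2=n\bigl\{a^2+\ip{g}{\hat Kg}\bigr\}.
\end{equation}
For $g\in\hat H$ we have $\ip{g}{\hat Kg}\ge\hat\kappa_m\|g\|^2$. Thus
$V=T(\R\times\hat H)$ has dimension $p=m+1$. By \eqref{est},
$T(\hat a(u),\hat b_u)$ minimizes $\Lambda_u$ over $V$.

\emph{Hypothesis \textup{(H1)}.}
The model \eqref{model} gives
\[
q(u)-T(a(u),\Pi b_u)=T(0,\Pi^\perp b_u)-(\ip{b_u}{e_i})_{i\le n}.
\]
Since $\|b_u\|\le C$ by (A4), it follows from
\eqref{eig}--\eqref{iso} that
\begin{equation}\label{approx}
|q(u)-T(a(u),\Pi b_u)|
\le\sqrt{n\hat\kappa_{m+1}}\,\|\Pi^\perp b_u\|+\|b_u\|\sqrt{Bm}
\le C_2\sqrt m
\end{equation}
for some constant $C_2\ge2$. So (H1) holds with $r=C_2\sqrt m\ge\sqrt p$.

\emph{Hypothesis \textup{(H2)}.}
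Let $h=T(a,g)$ with $g\in\hat H$ and $|h|=Ar$. By \eqref{eig} and
\eqref{iso}, $|a|\le C\sqrt{m/n}$ and $\|g\|\le C\sqrt{m^{\alpha+1}/n}$.
Consequently,
\[
|h|_\infty\le|a|+\|g\|\max_i\|\hat Z_i\|\le C(m^{2\alpha+2}/n)^{1/4}.
\]
The right side tends to zero by \eqref{growth}, so (H2) holds for large
$n$.

\subsection{Completion of the proof}

Apply Lemma~\ref{lem} at each realization of the covariates in $\Omega$
and integrate.\footnote{The event \eqref{event} is jointly measurable if
$\N$ is taken to be the image of one fixed net in $\R^{m+1}$ under the
isometry defined by the orthonormal basis $n^{-1/2}T(1,0)$,
$(n\hat\kappa_j)^{-1/2}T(0,\hat\phi_j)$, $1\le j\le m$, of $V$.}
With probability at least $1-\varepsilon-2ne^{-m}$, the event $\Omega$
occurs and $|T(\hat a(u),\hat b_u)-q(u)|\le3Ar$ for all $u\in\U$. Put
$g_u=\hat b_u-\Pi b_u\in\hat H$. Then \eqref{iso}, \eqref{approx} and the
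triangle inequality give
\begin{equation}\label{fit}
\{\hat a(u)-a(u)\}^2+\ip{g_u}{\hat Kg_u}\le(3A+1)^2r^2/n\le Cm/n.
\end{equation}
By \eqref{eig} and \eqref{bias}, for all $u\in\U$,
\begin{equation}\label{final}
\|\hat b_u-b_u\|^2=\|g_u\|^2+\|\Pi^\perp b_u\|^2
\le\frac{Cm}{n\hat\kappa_m}+\frac{Cm^{\alpha+1}}{n}
\le\frac{Cm^{\alpha+1}}{n}.
\end{equation}
Finally, $m^{\alpha+1}/n\asymp n^{-(2\beta-1)/(\alpha+2\beta)}$, and
$ne^{-m}\to0$ because $m$ grows like a power of $n$. As $\varepsilon$ was
arbitrary, the theorem follows. \qed

\appendix
\section{Proof of Theorem~\ref{thm2}}

Since $X-\mu$ has mean zero and covariance $K$,
\[
\mathcal E(u)=\bigl\{\hat a(u)-a(u)-\ip{\hat b_u}{\hat\mu-\mu}\bigr\}^2
+\ip{\hat b_u-b_u}{K(\hat b_u-b_u)}.
\]
Work on the event on which \eqref{fit} and \eqref{final} were obtained.
There $\sup_u\|\hat b_u\|\le C$. Moreover $\hat\mu-\mu=\bar Z+\bar d$
satisfies $\E\|\hat\mu-\mu\|^2\le C(n^{-1}+\Delta^\gamma)\le Cm/n$. So the
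first term is $O_P(m/n)$, uniformly in $u$, by \eqref{fit}. The second
term is at most
\[
\ip{g_u}{\hat Kg_u}+\hat\kappa_{m+1}\|\Pi^\perp b_u\|^2
+\delta\|\hat b_u-b_u\|^2\le Cm/n,
\]
by \eqref{eig}, \eqref{bias}, \eqref{fit}, \eqref{final} and
$\delta\le m^{-\alpha}$. Since
$m/n\asymp n^{-(\alpha+2\beta-1)/(\alpha+2\beta)}$, the proof is
complete. \qed

\end{document}
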